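\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tp}{^{\intercal}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mle}{\widehat\beta^{\,\mathrm{mle}}}
\newcommand{\cb}{\widetilde\beta}
\newcommand{\hV}{\widehat V}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{\bf Finite-sample selective Wald inference\\ via a corrected Newton step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The approximate selective maximum likelihood estimate of Panigrahi and Taylor yields Wald intervals after a randomized convex query, without sampling. It is known to be consistent in fixed dimension, but its intervals have no coverage guarantee. We replace the convex program behind this estimate by one corrected Newton step. Conditional on selection, the resulting closed-form estimate is exactly unbiased, and its covariance is at most the expected value of the reported covariance matrix. Its ordinary Wald intervals have conditional coverage at least $1-\alpha$, for $\alpha\le 0.1$, and are never longer than those of data splitting. These results hold for Gaussian data in finite samples, for every parameter value, design, dimension, randomization covariance and number of queries. The one tuning constant is of order $\log(1/\alpha)$, and this order is necessary. For a sequence of nearly orthogonal designs, the coverage of the original intervals tends to zero, while the corrected intervals attain the nominal level and the oracle length.
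\end{abstract}

\section{Introduction}

When the same data are used to choose a model and to estimate its parameters, conditioning on the choice restores valid inference. Adding noise to the selection step keeps the conditional intervals short \citep{FST,TT}. The price is computational, because the conditional likelihood involves a Gaussian integral over a polyhedron whose dimension is the number of selected variables.

\citet{PT} replace this integral by a convex program with a barrier penalty. Their Theorems 2 and 4 express an approximate maximum likelihood estimate (MLE) and its observed Fisher information through the solution of that program. Their Theorem 3 bounds the mean squared error in terms of the mean square of an approximate score. From this they deduce consistency, without a rate, in fixed dimension and under a condition on the selection probabilities (their Appendix C). They leave uniform coverage as a question for further work. We answer this question for Gaussian data. The original intervals are not uniformly valid, but a correction of the same form is valid in finite samples.

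\medskip
\noindent\textbf{An informal overview of our method.}
For a Gaussian response $y$ with known variance and a fixed design $X$, consider the randomized LASSO
\begin{equation}\label{lasso}
\underset{o}{\text{minimize}}\ \ \tfrac12\|y-Xo\|_2^2+\lambda_1\|o\|_1+\tfrac{\lambda_2}{2}\|o\|_2^2-\omega\tp o,
\qquad \omega\sim N(0,\Omega).
\end{equation}
Given the data and the selection event, the nonzero coefficients of the solution are an exact draw from the truncated Gaussian law that makes the likelihood intractable. We start at this draw and take one Newton step for the convex program, with a logarithmic barrier of weight $\kappa$. In the gradient, though not in the Hessian, we replace the weight of each constraint by twice its leverage. Substitution in the formulas of \citet{PT} gives an estimate $\cb$ of the selected parameter $\beta$, and a matrix $\hV$.

Let $V_1$ be the covariance under data splitting, and let $z=z_{1-\alpha/2}$ be the usual normal quantile. We prove that, conditional on selection and for every contrast $a$,
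\begin{equation}\label{summary}
\E\cb=\beta,\qquad \Cov(\cb)\preceq\E\hV\preceq V_1,\qquad
\PP\Big[a\tp\beta\in a\tp\cb\pm z\sqrt{a\tp\hV a}\Big]\ge1-\alpha .
\end{equation}
The second claim holds for $\kappa\ge4$, and the third for $\alpha\le0.1$ and $\kappa\ge100\log(1/\alpha)$. There is no remainder term and no lower bound on the probability of selection.

\medskip
\noindent\textbf{Comparison with common baselines.}
Table \ref{tab} compares four methods that need no sampling. ``Split'' is the Gaussian form of data splitting \citep{RY,LDWR}. ``Exact pivot'' is the method of \citet{PFT}, which conditions further until a bivariate truncated Gaussian law remains, and gives intervals no longer than those of ``Split''. The last two columns are limits in the example of Section \ref{sec:example}.

\begin{table}[h]
\centering
\caption{Comparison with baselines.}\label{tab}
\smallskip
\begin{tabular}{|l|c|c|c|}
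\hline
Method & Valid in finite samples & Limiting coverage & Length/oracle\\
\hline
Our method & yes & $1-\alpha$ & $1$\\
Approximate MLE & no & $0$ & at most $\sqrt2$\\
Exact pivot & yes & $1-\alpha$ & $\sqrt2$\\
Split & yes & $1-\alpha$ & $\sqrt2$\\
\hline
\end{tabular}
\end{table}

\noindent\textbf{Other related work.}
\citet{NPW} review conditional selective inference. Undercoverage of the approximate MLE was seen in simulations by \citet{PFT}. \citet{Liu} evaluates the exact likelihood and pivots by randomized quasi-Monte Carlo. The best unbiased estimate is the Rao--Blackwellization of the splitting estimate \citep{CS,TT,PWH}. Its covariance is no larger than ours, but it requires the mean of a multivariate truncated Gaussian law.

Several of our tools are known. Integration by parts against weights that vanish at the boundary is used for estimation in truncated models by \citet{Hyv} and \citet{FGS}. The leverage-weighted gradient is that of the volumetric barrier of \citet{Vai}. Regularized barrier Hessians appear in the sampler of \citet{MV}, and our step has the form of the drift of a Dikin--Langevin diffusion \citep{CP}. The coverage proof uses Stein's method for divergences, as in \citet{NP}, and a change of variables in the manner of \citet{Ram}. The new point is that every error term in the normal approximation is small relative to the amount by which $\hV$ overstates the variance. This turns an approximation into an inequality.

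Section \ref{sec:first} treats the file drawer problem. Section \ref{sec:main} states the main results, and Section \ref{sec:multi} applies them to multiple queries. Section \ref{sec:example} gives the example behind Table \ref{tab}, and Section \ref{sec:disc} concludes. All proofs are in the Appendix.

\section{Wald Inference: A First Example}\label{sec:first}

Let $Y\sim N(\beta,1)$ and $\omega\sim N(0,\eta^2)$ be independent, and condition on $O=Y+\omega-\tau>0$ for a fixed threshold $\tau$. Our method gives
\begin{equation}\label{uni}
\cb=Y-\frac{\kappa\,\omega}{O^2+\kappa\eta^2}-\frac{2\kappa\eta^2O}{(O^2+\kappa\eta^2)^2},
\qquad \hV=1+\frac{\kappa}{O^2+\kappa\eta^2}.
\end{equation}
When the threshold is barely passed, these are close to the splitting estimate $Y-\omega/\eta^2$ and its variance $V_1=1+\eta^{-2}$. When $O$ is large, they are close to $Y$ and $1$. This example already shows how large $\kappa$ must be.

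\begin{proposition}\label{prop:sharp}
Consider \eqref{uni}, conditional on $O>0$.
\begin{enumerate}
\item[(i)] For all sufficiently negative $\beta$, we have $\Var(\cb)>V_1$ if $\kappa<2$, and $\Var(\cb)>\E\hV$ if $\kappa<4$.
\item[(ii)] If $\kappa<\frac12\log(1/\alpha)$, then $\cb\pm z\hV^{1/2}$ has coverage below $1-\alpha$ for some $\beta$ and $\eta$.
\end{enumerate}
\end{proposition}

\section{Wald Inference Post Convex Queries}\label{sec:main}

\subsection{Framework}

We write $|x|$ for the Euclidean norm, $\|x\|_H^2=x\tp Hx$, and $\preceq$ for the positive semidefinite order.

Let $\widehat\beta_{\mathrm S}\sim N(\beta,\Theta)$ be the unadjusted estimate of a selected parameter $\beta\in\R^d$. Let $O\in\R^r$ be the optimization variables of the query; for \eqref{lasso}, these are the active coefficients. Selection restricts $O$ to a nonempty open polyhedron
\[
K=\{o:\ell_i(o)>0,\ i=1,\dots,m\},
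\]
where the $\ell_i$ are affine. For the LASSO, $K$ is an orthant. In the proof of their Theorem 1, \citet{PT} condition on the subgradient and on a nuisance statistic. They show that $(\widehat\beta_{\mathrm S},O)$ then has density proportional to
\[
\phi(\widehat\beta_{\mathrm S};J\beta+k_0,\Sigma)\;\phi(o;A\widehat\beta_{\mathrm S}+b_0,\bar\Sigma)\;1_K(o),
\qquad J=\Sigma\Theta^{-1}.
\]
Here $\phi$ is the Gaussian density and $A,b_0,k_0,\Sigma,\bar\Sigma$ are known. The same form holds for their other queries with affine optimality conditions, such as marginal screening and SLOPE.

Put $T=J^{-1}(\widehat\beta_{\mathrm S}-k_0)$, $V_0=\Theta\Sigma^{-1}\Theta$ and $H=\bar\Sigma^{-1}$, and write $\mu=A\widehat\beta_{\mathrm S}+b_0=CT+c$. The density of $(T,O)$ on $\R^d\times K$ is proportional to $e^{-q}$, where
\begin{equation}\label{model}
q(t,o)=\tfrac12\|t-\beta\|^2_{V_0^{-1}}+\tfrac12\|o-Ct-c\|_H^2 .
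\end{equation}
From now on, $\PP$ and $\E$ refer to this conditional law. Unless stated otherwise, $V_0\succ0$, $H\succ0$, $C$, $c$ and $K$ are arbitrary. Define
\[
G=HCV_0,\qquad Z=T+G\tp(\mu-O),\qquad V_1=V_0+G\tp H^{-1}G,\qquad \tH=(H^{-1}+CV_0C\tp)^{-1}.
\]
Without truncation, $\Cov(Z,O)=V_0C\tp-G\tp H^{-1}=0$. Hence, under \eqref{model},
\begin{equation}\label{split}
Z\sim N(\beta,V_1)\ \text{ is independent of }\ O\sim N(C\beta+c,\tH^{-1})\text{ truncated to }K .
\end{equation}
We call $Z$ the splitting estimate. We call $V_0$ the oracle covariance, since it is the inverse Fisher information when the constraints are absent.

In this notation, Theorems 2 and 4 of \citet{PT} read
\begin{equation}\label{PT}
\mle=T+G\tp(\mu-o^*),\qquad
I^{-1}(\mle)=V_1-G\tp\big(H+\nabla^2\mathcal B(o^*)\big)^{-1}G,
\end{equation}
where $o^*$ minimizes $\frac12\|o-\mu\|_H^2+\mathcal B(o)$. Their barrier is $\mathcal B=\sum_i\varrho(\ell_i)$ with $\varrho(x)=\log(1+1/x)$.

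\subsection{Corrected selective MLE}

We first give an explicit risk bound for $\mle$ that is free of the parameter.

\begin{proposition}\label{prop:PT}
Let $\varrho$ be convex and $C^2$ on $(0,\infty)$, with $\varrho(0+)=\infty$ and $-1/x\le\varrho'(x)\le0$. For every $\beta$,
\[
\E\big[(\mle-\beta)(\mle-\beta)\tp\big]\preceq V_1+(r+m)(V_1-V_0).
\]
\end{proposition}

In the asymptotic setting of \citet{PT}, $V_1$ is of order $1/n$. The proposition thus strengthens their consistency theorem to uniform root-$n$ consistency and removes its assumption. However, Section \ref{sec:example} shows that the factor $r+m$ cannot be replaced by one of smaller order. To remove it, we must change the estimate.

Fix $\kappa>0$. For $o\in K$, let $N=N(o)$ be the $m\times r$ matrix with rows $\sqrt\kappa\,\nabla\ell_i\tp/\ell_i(o)$, and put
\begin{equation}\label{MR}
M=(H+N\tp N)^{-1},\qquad R=NMN\tp .
\end{equation}
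The matrix $N\tp N$ is the Hessian of the barrier $-\kappa\sum_i\log\ell_i$, and $R_{ii}$ is the leverage of constraint $i$. With these matrices evaluated at the observed $O$, define
\begin{equation}\label{step}
\widetilde o=O-M\Big\{H(O-\mu)-\sum_{i=1}^m2R_{ii}\frac{\nabla\ell_i}{\ell_i(O)}\Big\}.
\end{equation}
With $\kappa$ in place of $2R_{ii}$, this would be a Newton step towards $o^*$ for that barrier. The corrected selective MLE and its reported covariance are the following analogues of \eqref{PT}:
\begin{equation}\label{ours}
\cb=T+G\tp(\mu-\widetilde o),\qquad \hV=V_1-G\tp MG .
\end{equation}
Since $0\prec M\preceq H^{-1}$, we always have $V_0\preceq\hV\preceq V_1$.

\begin{theorem}\label{thm:risk}
The following statements hold for every $\beta$.
\begin{enumerate}
\item[(i)] $\E\cb=\beta$.
\item[(ii)] If $\kappa\ge4$, then $\Cov(\cb)\preceq\E\hV$.
\item[(iii)] If $\kappa\ge2$, then $\Var(a\tp\cb)\le a\tp V_1a$ for all $a$, with strict inequality when $Ga\ne0$.
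\end{enumerate}
Suppose in addition that $K$ is an orthant and $C$ has rank $r$. Then, for every $L\succeq0$, the minimax risk in model \eqref{model} under the loss $\|\cdot-\beta\|_L^2$ is $\tr(LV_1)$. For $\kappa\ge2$, $\cb$ attains it for all $L$ at once.
\end{theorem}

The additional conditions hold for \eqref{lasso} when $\Omega\propto I$ and $\beta$ is the coefficient vector of the selected model. By Proposition \ref{prop:sharp}, the constants $2$ and $4$ are the best possible.

\subsection{Finite-sample inference}

Our main result is that Wald intervals based on \eqref{ours} are valid with the usual normal quantile.

\begin{theorem}\label{thm:cover}
Let $0<\alpha\le0.1$ and $\kappa\ge100\log(1/\alpha)$. For every $\beta$ and every $a\neq0$,
\[
1-\alpha\ \le\ \PP\Big[\,|a\tp(\cb-\beta)|\le z_{1-\alpha/2}\sqrt{a\tp\hV a}\,\Big]
\ \le\ 1-\alpha+3\,\E\Big[1-\frac{a\tp V_0a}{a\tp\hV a}\Big].
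\]
\end{theorem}

The interval is strictly shorter than the splitting interval whenever $Ga\ne0$. By Proposition \ref{prop:sharp}, the order of $\kappa$ cannot be lowered. Because coverage is conditional on selection, the false coverage rate is at most $\alpha$. Using $\alpha/d$ in place of $\alpha$ gives simultaneous intervals for all coordinates.

For well-conditioned problems, our method reaches the oracle variance exactly when the Cram\'er--Rao bound does. Let $\mathcal I(\beta)$ be the Fisher information of the exact conditional likelihood.

\begin{theorem}\label{thm:adapt}
Fix $\kappa\ge4$. Consider any sequence of models \eqref{model}, parameters $\beta$ and contrasts $a\ne0$, in any dimensions. Suppose that $K$ is an orthant and that $\lambda_{\max}(H)/\lambda_{\min}(\tH)$ stays bounded. Then
\[
\frac{\E[a\tp\hV a]}{a\tp V_0a}\to1
\quad\text{if and only if}\quad
\frac{a\tp\mathcal I(\beta)^{-1}a}{a\tp V_0a}\to1 .
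\]
\end{theorem}

When these limits hold, the intervals of Theorem \ref{thm:cover} have asymptotically the oracle length, and their coverage tends to $1-\alpha$. Algorithm \ref{alg} collects the steps.

\begin{algorithm}[h]
\caption{Wald inference post a convex query}\label{alg}
\begin{algorithmic}
\REQUIRE Observed $\widehat\beta_{\mathrm S}$ and $O$, level $\alpha\le0.1$, weight $\kappa=100\log(1/\alpha)$
\STATE Compute $T$, $\mu$, $H$, $G$ and $V_1$ from the query.
\STATE Compute $M$ and the leverages $R_{ii}$ at $O$ from \eqref{MR}.
\STATE Take the step \eqref{step}, and form $\cb$ and $\hV$ from \eqref{ours}.
\STATE Report $\cb_j\pm z_{1-\alpha/2}\hV_{jj}^{1/2}$ for $j=1,\dots,d$.
\end{algorithmic}
\end{algorithm}

\section{Wald Inference Post Multiple Queries}\label{sec:multi}

Suppose that several queries are solved with independent randomization variables. The conditional density then has one Gaussian factor and one polyhedron for each query \citep[Section 4]{PT}. Stacking the optimization variables gives \eqref{model}, with $H$ block diagonal and $K$ a product. The matrices $M$ and $R$ are also block diagonal, so
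\[
\cb=T+\sum_l(G^{(l)})\tp\big(\mu^{(l)}-\widetilde o^{\,(l)}\big),\qquad
\hV=V_1-\sum_l(G^{(l)})\tp M^{(l)}G^{(l)},
\]
where the superscript denotes the block for query $l$. Each step \eqref{step} is computed separately. Theorem \ref{thm:risk}(i)--(iii) and Theorem \ref{thm:cover} apply with the same $\kappa$, whatever the number of queries.

\section{A Nearly Orthogonal Example}\label{sec:example}

Let $k\to\infty$ through multiples of $3$, and label $k+1$ predictors by $0,\dots,k$. Let $s$ be a unit vector whose entry $0$ vanishes, with $2k/3$ entries equal to $k^{-1/2}$ and $k/3$ entries equal to $-k^{-1/2}$. Take
\[
X\tp X=\Gamma=I+\gamma\,(e_0s\tp+se_0\tp),\qquad \gamma\to0,\qquad \gamma\sqrt k\to\infty .
\]
Thus $\Gamma-I\to0$ in operator norm. Let $y\sim N(X\beta,I)$, and solve \eqref{lasso} with $\Omega=I$, any $\lambda_1>0$, and $0\le\lambda_2\to0$. Condition on all coefficients being positive, and consider inference for $\beta_0$.

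\begin{theorem}\label{thm:example}
Fix $\alpha$ and $\kappa$ as in Theorem \ref{thm:cover}. There are parameters $\beta$ and a constant $c_*\ne0$ for which the following hold.
\begin{enumerate}
\item[(i)] With $\varrho(x)=\log(1+1/x)$, we have $\mle_0-\beta_0=\gamma\sqrt k\,(c_*+o_P(1))$. The coverage of the Wald interval based on \eqref{PT} tends to $0$.
\item[(ii)] The length of the interval of \citet{PFT} tends in probability to $2\sqrt2\,z$, as does that of the splitting interval.
\item[(iii)] The length of our interval tends in probability to $2z$, and its coverage tends to $1-\alpha$.
\end{enumerate}
\end{theorem}

The failure in (i) comes from small errors in the coordinates of $o^*$ that add up. Since $\gamma$ may tend to zero arbitrarily slowly, (i) also shows that Proposition \ref{prop:PT} has the right order.

\section{Discussion}\label{sec:disc}

One corrected Newton step keeps the form of approximate maximum likelihood inference and gives it the finite-sample guarantees \eqref{summary}. Some limits remain. The constant $100$ in Theorem \ref{thm:cover} is far from the lower bound $1/2$. The gap matters in practice: in \eqref{uni}, half of the possible reduction in variance is reached only at $O=\sqrt\kappa\,\eta$. We have not proved that the Wald ellipsoid is valid with its chi-square quantile. Like the splitting estimate, $\cb$ depends on the realized randomization. Finally, as in \citet{PT}, the theory assumes Gaussian data with known variance.

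\appendix
\section{Proofs}

\subsection{Preliminaries}

For a smooth vector field $F=(F_t,F_o)$ on $\R^d\times K$, let $\partial_F$ be the derivative along $F$, and put $\delta F=F\tp\nabla q-\dv F$. A field with values in $\R^r$ is identified with one for which $F_t=0$. Call $F$ \emph{admissible} if $F$, $NF_o$ and $\dv F$ are bounded.

\begin{lemma}\label{lem:ibp}
Let $F$ be admissible. If $\chi$ is locally Lipschitz, and $\chi$ and $\partial_F\chi$ have at most polynomial growth, then $\E[\chi\,\delta F]=\E[\partial_F\chi]$.
\end{lemma}

\begin{proof}
For compactly supported $\chi$, this is integration by parts. In general, take a smooth $\vartheta$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Multiply $\chi$ by $\vartheta(|(t,o)|/n)\prod_i\{1-\vartheta(n\ell_i)\}$. Since $F$ and $\partial_F\ell_i/\ell_i$ are bounded, the derivative of this cutoff along $F$ is bounded uniformly in $n$. It tends to zero pointwise, so dominated convergence applies.
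\end{proof}

Fix $a\ne0$, and put
\begin{gather*}
\eps=\kappa^{-1/2},\quad g=Ga,\quad \bar w=H^{-1}g=CV_0a,\quad w=Mg,\quad v=Nw,\quad S=2R-I,\\
\sigma^2=a\tp\hV a,\qquad \sigma_0^2=a\tp V_0a,\qquad \sigma_1^2=a\tp V_1a,\qquad \xi=a\tp(\cb-\beta).
\end{gather*}
We have $0\preceq R\preceq I$ and $\|S\|\le1$. Also,
\begin{equation}\label{energy}
\sigma_1^2-\sigma^2=g\tp Mg=\|w\|_H^2+|v|^2,\qquad
\sigma^2-|v|^2=\sigma_0^2+\|w-\bar w\|_H^2 .
\end{equation}
In particular, $w$ and $v$ are bounded. Let $\circ$ denote the entrywise product. For $h\in\R^r$ we have $\partial_hN=-\eps\diag(Nh)N$, and therefore
\begin{equation}\label{deriv}
\begin{aligned}
\partial_hw&=2\eps MN\tp(v\circ Nh), &\qquad \partial_h(MN\tp)&=\eps MN\tp\diag(Nh)S,\\
\partial_hv&=\eps S(v\circ Nh), & \partial_h\sigma^2&=-2\eps(v\circ v)\tp Nh .
\end{aligned}
\end{equation}
It follows that $\dv w=2\eps\sum_iR_{ii}v_i$ and
\begin{equation}\label{trace}
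\tr\{(\nabla w)^2\}=4\eps^2\tr\{(R\diag v)^2\}\in[0,4\eps^2|v|^2].
\end{equation}
So $u=(V_0a,w)$ is admissible. Comparing with \eqref{step} and \eqref{ours} gives
\begin{equation}\label{key}
\delta u=a\tp(T-\beta)+(w-\bar w)\tp H(O-\mu)-\dv w=\xi .
\end{equation}
By \eqref{energy}, $u\tp\nabla^2q\,u=\sigma^2-|v|^2$. Since $\dv(\partial_uu)=\partial_u\dv u+\tr\{(\nabla u)^2\}$, differentiating \eqref{key} gives
\begin{equation}\label{commute}
\partial_u\xi=\sigma^2-|v|^2+\tr\{(\nabla w)^2\}+\delta(\partial_ww).
\end{equation}

If $v$ vanishes at one point, the value of $w$ there is orthogonal to every $\nabla\ell_i$. It then solves $(H+N\tp N)w=g$ at every point, so $w$ and $\sigma$ are constant and $v\equiv0$. Otherwise $v$ vanishes nowhere, and we define
\[
b=|v|^2/\sigma^2\in(0,1),\qquad \hat v=v/|v|,\qquad \pi=\hat v\circ\hat v,\qquad \zeta=MN\tp\pi .
\]
Then $\partial_ww=2\eps|v|^2\zeta$. By \eqref{deriv},
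\begin{equation}\label{slow}
\big|\partial_h\log|v|^2\big|\le2\eps\|Nh\|_\infty,\quad
|\partial_h\log\sigma|\le\eps b\|Nh\|_\infty,\quad
|\partial_h\log b|\le2\eps(1+b)\|Nh\|_\infty .
\end{equation}
Since $|\pi|\le1$ and $MHM=M-MN\tp NM$, we have
\begin{equation}\label{zeta}
|N\zeta|=|R\pi|\le1,\qquad \|\zeta\|_H^2=\pi\tp(R-R^2)\pi\le\tfrac14 .
\end{equation}
Moreover, \eqref{deriv} gives $\nabla\zeta=\eps MN\tp\mathcal AN$, where
\begin{equation}\label{frob}
\mathcal A=\diag(S\pi)+2\diag(\hat v)(I-\hat v\hat v\tp)S\diag(\hat v),\qquad \|\mathcal A\|_{\mathrm F}\le3,
\end{equation}
and $\|\cdot\|_{\mathrm F}$ is the Frobenius norm. Thus $\zeta$ and $\partial_ww$ are admissible.

\subsection{Risk of the corrected estimate}

\begin{proof}[Proof of Theorem \ref{thm:risk}]
Lemma \ref{lem:ibp} with $\chi=1$ gives $\E\xi=0$, which is (i). It also gives $\E\,\delta(\partial_ww)=0$. Taking $F=u$ and $\chi=\xi$, and using \eqref{commute} and \eqref{trace}, we get
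\begin{equation}\label{var}
\E\xi^2=\E\big[\sigma^2-|v|^2+\tr\{(\nabla w)^2\}\big]\le\E\big[\sigma^2-(1-4/\kappa)|v|^2\big].
\end{equation}
This proves (ii). By \eqref{energy}, the right side equals $\sigma_1^2-\E[\|w\|_H^2+(2-4/\kappa)|v|^2]$, which proves (iii).

It remains to bound the minimax risk from below. By \eqref{split},
\begin{equation}\label{info}
\mathcal I(\beta)=V_1^{-1}+C\tp\tH\Cov(O)\tH C .
\end{equation}
We may take $K=(0,\infty)^r$. Choose $\beta^{(n)}$ with $\tH C\beta^{(n)}=-n(1,\dots,1)\tp$. Under $\beta^{(n)}+h$, the vector $nO$ converges, with its moments, to independent standard exponential variables. The convergence is uniform for bounded $h$, so $\mathcal I(\beta^{(n)}+h)\to V_1^{-1}$ uniformly for such $h$.

Take a smooth, compactly supported prior with finite information matrix $\mathcal I_0$. The van Trees inequality \citep{GL} bounds the Bayes mean squared error matrix of any estimate from below by $(\bar{\mathcal I}+\mathcal I_0)^{-1}$, where $\bar{\mathcal I}$ is the prior mean of $\mathcal I(\beta)$. Translating the prior by $\beta^{(n)}$ shows that the minimax risk is at least $\tr\{L(V_1^{-1}+\mathcal I_0)^{-1}\}$. Dilating the prior sends $\mathcal I_0$ to zero.
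\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i) Here $R=\kappa\eta^2/(O^2+\kappa\eta^2)$, $v^2=\kappa O^2/(O^2+\kappa\eta^2)^2$ and $\|w\|_H^2=v^2O^2/(\kappa\eta^2)$. The equality in \eqref{var} gives
\[
\Var(\cb)-\E\hV=\E\Big[v^2\Big(\frac{4R^2}{\kappa}-1\Big)\Big],\qquad
\Var(\cb)-V_1=\E\Big[v^2\Big(\frac{4R^2}{\kappa}-2-\frac{O^2}{\kappa\eta^2}\Big)\Big].
\]
As $\beta\to-\infty$, $|\beta|O$ converges with its moments to an exponential variable. Divided by $\E O^2/(\kappa\eta^4)$, the two expressions therefore tend to $4/\kappa-1$ and $4/\kappa-2$.

(ii) By translation, take $\tau=0$. Let $\beta=-n$ and $\eta=n^{-2}$. Then $nO$ converges in law to a standard exponential variable $\mathcal E$. Given $O$, the variable $\omega$ is normal with mean $\eta^2(O+n)/(1+\eta^2)$ and variance at most $\eta^2$, so $\omega=O_P(n^{-2})$. By \eqref{uni}, $\cb=O_P(1)$ and $(\cb-\beta)/\hV^{1/2}$ converges in law to $\mathcal E/\sqrt\kappa$. The probability of noncoverage tends to $e^{-z\sqrt\kappa}$. This exceeds $\alpha$, because $z^2\le2\log(1/\alpha)$.
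\end{proof}

\subsection{Coverage}

The next lemma controls the last term of \eqref{commute} under the law weighted by $b$.

\begin{lemma}\label{lem:exp}
If $v\not\equiv0$ and $\theta=\pm1/(4\eps)$, then $\E[b\,e^{\theta\,\delta\zeta}]\le e^{2+\theta^2/8}\,\E b$.
\end{lemma}

\begin{proof}
Let $\Psi(o)=o-\theta\zeta(o)$. For $0\le x\le1$,
\begin{equation}\label{slack}
\ell_i(o-x\theta\zeta)=\ell_i(o)\{1-x\theta\eps(R\pi)_i\},\qquad |\theta\eps(R\pi)_i|\le\tfrac14 .
\end{equation}
Since $\zeta$ is bounded, $\Psi$ is a proper map from $K$ to $K$. Its Jacobian determinant is $\det(I-B)$, where $B=\theta\eps R\mathcal A$. Here $\tr B=\theta\dv\zeta$, and $\|B\|_{\mathrm F}\le3/4$ by \eqref{frob}. So the determinant is positive, and
\[
\log\det(I-B)\ge-\theta\dv\zeta-\sum_{j\ge2}\frac{(3/4)^j}{j}\ge-\theta\dv\zeta-0.64 .
\]
A proper local diffeomorphism of a convex open set to itself is a covering map, and hence a diffeomorphism. Changing variables with $t$ fixed gives
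\[
\E b=\E\big[b(\Psi(O))\,e^{q(T,O)-q(T,\Psi(O))}\det(I-B)\big].
\]
By \eqref{zeta}, the exponent is at least $\theta\zeta\tp\nabla_oq-\theta^2/8$. By \eqref{slow} and \eqref{slack},
\[
\log b(\Psi(o))-\log b(o)\ge-\int_0^1\frac{dx}{1-x/4}\ge-1.16 .
\]
Combining the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Put $W=\xi/\sigma$ and $\iota=1\{|W|>z\}$. The functions $\xi\pm z\sigma$ are real analytic and have nonzero means, so $\PP[|W|=z]=0$. We have $\kappa\ge230$ and $z^2\le2\log(1/\alpha)$. Hence
\begin{equation}\label{numbers}
\eps\le0.066,\qquad 8\eps^2\le0.035,\qquad \eps(z+7/3)\le0.3 .
\end{equation}

\emph{Step 1: the Stein equation.}
Let $\Phi$ and $\phi$ be the standard normal distribution function and density. Put $f_0=(\Phi-\frac12)/\phi$ and $f_1=(1-\Phi)/\phi$. Let $f$ be the odd function equal to $\alpha f_0$ on $[0,z]$ and to $(1-\alpha)f_1$ on $[z,\infty)$. It is bounded and Lipschitz, and
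\[
xf(x)-f'(x)=1\{|x|>z\}-\alpha\qquad(|x|\ne z).
\]
For $|x|<z$ we have
\begin{equation}\label{inside}
\alpha\le f'(x)\le1,\qquad |f(x)|\le f'(x).
\end{equation}
Indeed, $f'=\alpha(1+xf_0)$ increases on $[0,z]$ from $\alpha$ to $\alpha+(1-\alpha)zf_1(z)\le1$. The second claim reduces to $(1-x)f_0(x)\le1$ on $[0,1]$, where $f_0(x)\le x\sqrt e$.

Next, $f_1(x)=\int_0^\infty e^{-xy-y^2/2}dy$. So $f_1$, $-f_1'=1-xf_1$ and $f_1''=f_1+xf_1'$ are positive and decreasing. Their values at $z_{0.95}$ are $0.485$, $0.203$ and $0.152$ to three decimals. For $|x|>z$, therefore,
\begin{equation}\label{outside}
|f|\le0.49(1-\alpha),\qquad |f'|\le0.21(1-\alpha),\qquad |xf'+f|\le0.16(1-\alpha).
\end{equation}

If $v\equiv0$, then $\partial_u\xi=\sigma^2$ is constant. Lemma \ref{lem:ibp} with $\chi=f(W)/\sigma$ gives $\E\iota=\alpha$, and we are done. From now on, $v\not\equiv0$.

\emph{Step 2: an identity for the coverage.}
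Write $D=\sigma^{-1}\partial_u$. We have
\[
\delta(\partial_ww)=2\eps|v|^2\delta\zeta-2\eps\,\partial_\zeta|v|^2 .
\]
By \eqref{slow} and \eqref{zeta}, the last term is at most $4\eps^2|v|^2$ in absolute value. With \eqref{trace} and \eqref{commute}, this gives
\begin{equation}\label{DW}
DW=1-b\,(1-\rho-2\eps\,\delta\zeta)-W\,D\log\sigma
\end{equation}
for a function $\rho$ with $|\rho|\le8\eps^2$. Since $\|Nw\|_\infty\le\sigma\sqrt b$, \eqref{slow} also gives
\begin{equation}\label{Db}
|D\log\sigma|\le\eps b^{3/2},\qquad |D\log b|\le2\eps(1+b)\sqrt b .
\end{equation}
Put $\psi=1+b/2$. Lemma \ref{lem:ibp} with $F=u$ and $\chi=\psi f(W)/\sigma$ yields
\[
\E[\psi Wf]=\E\big[\psi f'\,DW+\tfrac12f\,Db-\psi f\,D\log\sigma\big],
\]
where $f$ and $f'$ are evaluated at $W$. Substitute \eqref{DW} and use the Stein equation to obtain
\begin{equation}\label{identity}
\alpha-\PP[|W|>z]=\E[b\,\Xi],
\end{equation}
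where
\[
\Xi=\tfrac12(\iota-\alpha)+\psi f'\,(1-\rho-2\eps\,\delta\zeta)
+\psi\,(Wf'+f)\frac{D\log\sigma}{b}-\tfrac12f\,D\log b .
\]
The weight $\psi$ produces the first term of $\Xi$, which offsets the negative values of $f'$ on $\{|W|>z\}$.

\emph{Step 3: pointwise bounds.}
Define $\Lambda=\psi f'(W)$ if $|W|<z$, and $\Lambda=0.21(1-\alpha)\psi$ if $|W|>z$. In both cases, $\alpha\le\Lambda\le3/2$.

Suppose $|W|<z$. By \eqref{inside},
\[
\Lambda-\frac\alpha2\ge\Lambda\Big(1-\frac1{2\psi}\Big)\ge\Lambda\Big(\frac12+\frac b6\Big).
\]
By \eqref{inside}, \eqref{Db} and $(1+b)/\psi\le4/3$, the last two terms of $\Xi$ total at most $\eps(z+7/3)\sqrt b\,\Lambda$ in absolute value. So \eqref{numbers} gives
\[
\Xi/\Lambda+2\eps|\delta\zeta|\ \ge\ \tfrac12+\tfrac b6-0.3\sqrt b-0.035\ \ge\ 0.33 .
\]
Suppose $|W|>z$. By \eqref{outside}, \eqref{Db}, \eqref{numbers} and $\psi\le3/2$,
\[
\Xi/\Lambda+2\eps|\delta\zeta|\ \ge\ \frac1{0.21}\Big(\frac{0.5-0.98\eps}{\psi}-0.16\eps\Big)-1.035\ \ge\ 0.29 .
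\]
The same estimates bound $\Xi$ from above. Almost surely, we therefore have
\begin{equation}\label{pointwise}
\Lambda\,(0.29-2\eps|\delta\zeta|)\ \le\ \Xi\ \le\ 2.1+2\eps\Lambda|\delta\zeta| .
\end{equation}

\emph{Step 4: the random error.}
Let $\theta=1/(4\eps)$. Apply Jensen's inequality under the law weighted by $b\Lambda$, and then Lemma \ref{lem:exp} with both signs:
\begin{align*}
\frac{2\eps\,\E[b\Lambda|\delta\zeta|]}{\E[b\Lambda]}
&\le8\eps^2\log\frac{\E[b\Lambda e^{\theta|\delta\zeta|}]}{\E[b\Lambda]}
\le8\eps^2\Big(\log\frac3\alpha+2+\frac{\theta^2}8\Big)\\
&\le0.08+0.035\,(\log3+2)+\tfrac1{16}<0.26 .
\end{align*}
With \eqref{pointwise}, this gives $0\le\E[b\,\Xi]\le3\,\E b$. Finally, $b\le1-\sigma_0^2/\sigma^2$ by \eqref{energy}. Both claims now follow from \eqref{identity}.
\end{proof}

\subsection{Oracle efficiency}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
The matrices $\hV$ and $\mathcal I$ are unchanged by linear changes of $o$. So we may assume that $K=(0,\infty)^r$ and $c_0^{-1}I\preceq\tH\preceq H\preceq I$ for a constant $c_0$. Since $CV_0C\tp\preceq\tH^{-1}$, we have $|\bar w|^2\le c_0\sigma_0^2$. By the Woodbury identity,
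\begin{equation}\label{excess}
\sigma^2-\sigma_0^2=\bar w\tp\big\{H^{-1}+\diag(O_j^2/\kappa)\big\}^{-1}\bar w ,
\end{equation}
which is at most $\sum_j\bar w_j^2/(1+O_j^2/\kappa)$. On the other hand, $V_0^{-1}=V_1^{-1}+C\tp\tH C$. Together with \eqref{info}, this gives
\begin{equation}\label{CR}
a\tp\mathcal I^{-1}a\ge2a\tp V_0a-a\tp V_0\mathcal IV_0a
=\sigma_0^2+\bar w\tp\big\{\tH-\tH\Cov(O)\tH\big\}\bar w .
\end{equation}

To bound $\Cov(O)$, let $B=2I-\tH$ and draw $U\mid O\sim N(BO,B)$. Given $U$, the $O_j$ are independent $N(x_j,\frac12)$ variables truncated to $(0,\infty)$, where $x=\{U+\tH(C\beta+c)\}/2$. Write their variances as $1/\{2+\Delta(x_j)\}$, and let $\mathcal D$ be the diagonal matrix of these variances. The function $\Delta$ is continuous and positive, and tends to infinity at $-\infty$.

The Jacobian of $\E[O\mid U]$ is $\mathcal D$, and the negative log-density of $U$ has Hessian $B^{-1}-\mathcal D\succ0$. The inequality of \citet{BL} states that $\Var\chi\le\E[\nabla\chi\tp(\nabla^2\varphi)^{-1}\nabla\chi]$ under a density $e^{-\varphi}$ with $\nabla^2\varphi\succ0$. Hence
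\[
\Cov(O)\preceq\E\big[\mathcal D+\mathcal D(B^{-1}-\mathcal D)^{-1}\mathcal D\big]
=\E\big[\{\tH+\diag\Delta(x_j)\}^{-1}\big].
\]
By \eqref{CR} and the Woodbury identity,
\begin{equation}\label{CRlower}
a\tp\mathcal I^{-1}a-\sigma_0^2\ge\sum_j\bar w_j^2\,\E\big[\{c_0+1/\Delta(x_j)\}^{-1}\big]\ge0 .
\end{equation}
Now $\E[(1+O_j^2/\kappa)^{-1}\mid U]$ is a function of $x_j$ that is at most $1$ and tends to $0$ at $+\infty$. The function $\{c_0+1/\Delta\}^{-1}$ is bounded away from zero on each half-line $(-\infty,x]$. So for each $\tau>0$ there is a constant $c_\tau$, depending only on $\tau$, $\kappa$ and $c_0$, such that
\[
0\le\E\sigma^2-\sigma_0^2\le\tau c_0\sigma_0^2+c_\tau\,(a\tp\mathcal I^{-1}a-\sigma_0^2).
\]
This proves the ``if'' part. For the converse, \eqref{CRlower}, the Cram\'er--Rao inequality and Theorem \ref{thm:risk} give $\sigma_0^2\le a\tp\mathcal I^{-1}a\le\E\xi^2\le\E\sigma^2$.
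\end{proof}

\subsection{The approximate selective MLE}

\begin{proof}[Proof of Proposition \ref{prop:PT}]
Let $x=O-o^*$, so that $\mle=Z+G\tp x$. Condition on $T$. For $0<\tau\le1$, convexity of $K$ gives
\[
\tau^r\int_Ke^{-q(T,\,o^*+\tau(o-o^*))}\,do\le\int_Ke^{-q(T,o)}\,do ,
\]
with equality at $\tau=1$. Differentiating there yields $\E[x\tp H(O-\mu)\mid T]\le r$. Since $H(\mu-o^*)=\nabla\mathcal B(o^*)$, we also have
\[
x\tp H(\mu-o^*)=\sum_i\varrho'(\ell_i(o^*))\{\ell_i(O)-\ell_i(o^*)\}\le m .
\]
Adding the two bounds gives $\E\|x\|_H^2\le r+m$. Hence $\E(g\tp x)^2\le(r+m)(\sigma_1^2-\sigma_0^2)$.

The constant field $F=(V_0a,0)$ has $\delta F=a\tp(Z-\beta)$ and $\partial_Fo^*=\{H+\nabla^2\mathcal B(o^*)\}^{-1}g$. By Lemma \ref{lem:ibp},
\[
\E[a\tp(Z-\beta)\,g\tp x]=-\E\big[g\tp\{H+\nabla^2\mathcal B(o^*)\}^{-1}g\big]\le0 .
\]
Expanding the square of $a\tp(Z-\beta)+g\tp x$ completes the proof.
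\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $Q=\Gamma+\lambda_2I$, and let $T$ be the least squares estimate. On the selection event, $\omega=QO-\Gamma T+\lambda_1(1,\dots,1)\tp$. So \eqref{model} holds on the positive orthant, with
\[
H=Q^2,\qquad C=Q^{-1}\Gamma,\qquad V_0=\Gamma^{-1},\qquad G=Q,\qquad V_1=\Gamma^{-1}+I .
\]
For $a=e_0$, we have $\sigma_0^2\to1$, $\sigma_1^2\to2$, and
\begin{equation}\label{vectors}
\begin{gathered}
g=(1+\lambda_2)e_0+\gamma s,\qquad
\bar w=\frac{(1+\lambda_2)e_0-\gamma s}{(1+\lambda_2)^2-\gamma^2},\\
He_0=\{(1+\lambda_2)^2+\gamma^2\}e_0+2(1+\lambda_2)\gamma s .
\end{gathered}
\end{equation}

\emph{Choice of $\beta$.}
Consider a scalar pair $(\mu',O')$ with density proportional to $\phi(\mu'-\nu)\phi(o-\mu')1\{o>0\}$. Let $o^\circ(\mu')$ minimize $\frac12(o-\mu')^2+\varrho(o)$. This proximal map is $1$-Lipschitz. The value $o^\circ(0)$ solves $o^2+o^3=1$, so it differs from $\E[O'\mid\mu'=0]=\sqrt{2/\pi}$. The laws of $\mu'$ form a complete exponential family in $\nu$. Hence there is a value $\nu_*$ at which $b_*=\E[O'-o^\circ(\mu')]\ne0$. Choose $\beta$ so that $C\beta+c$ equals $\bar\nu=(k,\nu_*,\dots,\nu_*)\tp$.

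\emph{A coupling.}
Now let $(\mu'_j,O'_j)$, $0\le j\le k$, be independent scalar pairs with parameters $\bar\nu_j$. Then $\E[|\mu'-\bar\nu|^2+|O'-\mu'|^2]=O(k)$. Up to a constant, the negative log-density of $(\mu,O)$ is
\[
\varphi=\tfrac12\|\mu-\bar\nu\|^2_{Q\Gamma^{-1}Q}+\tfrac12\|o-\mu\|_H^2 .
\]
That of $(\mu',O')$, say $\varphi_0$, has $I$ in place of the two matrices. Both matrices tend to $I$ in operator norm, so $\nabla^2\varphi\succeq c_1I$ for a constant $c_1>0$ and large $k$.

Under this condition on a convex domain, the transportation and logarithmic Sobolev inequalities \citep{BoL} bound the squared $2$-Wasserstein distance between the two laws by $c_1^{-2}\E|\nabla(\varphi-\varphi_0)(\mu',O')|^2=o(k)$. So there is a coupling with $|\mu-\mu'|+|O-O'|=o_P(\sqrt k)$. In particular, $|\mu-\bar\nu|+|O-\mu|=O_P(\sqrt k)$ and $O_0=k+O_P(\sqrt k)$.

\emph{Part (i).}
Apply $o^\circ$ coordinatewise. At $o^\circ(\mu)$, the objective defining $o^*$ has gradient $(H-I)(o^\circ(\mu)-\mu)$, whose norm is $o_P(\sqrt k)$. By strong convexity, $|o^*-o^\circ(\mu)|=o_P(\sqrt k)$. With $x=O-o^*$, the coupling and the law of large numbers give
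\[
s\tp x=\sqrt k\,\{b_*/3+o_P(1)\}.
\]
Next, $e_0\tp Hx=e_0\tp H(O-\mu)+\varrho'(o_0^*)$. The second term is $o_P(1)$, since $o_0^*=k+O_P(\sqrt k)$. Given $\mu,O_1,\dots,O_k$, the first term is $N(0,H_{00})$ truncated from below at $-k(1+o_P(1))$. Thus $e_0\tp Hx=O_P(1)$. By \eqref{vectors}, $x_0=-(2+o(1))\gamma s\tp x+O_P(1)$, and so
\[
\mle_0-\beta_0=Z_0-\beta_0+g\tp x=-\gamma\sqrt k\,\{b_*/3+o_P(1)\}.
\]
The reported variance in \eqref{PT} is at most $\sigma_1^2\to2$. This proves (i).

\emph{Part (ii).}
The pivot of \citet[Theorem 3.1]{PFT} is the conditional distribution function of $T_0$ given the line $O+\R\bar w$ and the nuisance statistic $T^\perp=T-V_0e_0T_0/\sigma_0^2$. Given $T^\perp$, the variable $T_0$ is an increasing affine function of $Z_0+g\tp O$. Moreover, $Z_0\sim N(\beta_0,\sigma_1^2)$ is independent of $(T^\perp,O)$. Let $h$ be the oscillation of $g\tp o$ over the part of the line inside $K$. For every $\beta_0$, the pivot then lies between the two values $\Phi((Z_0-\beta_0\pm h)/\sigma_1)$. So the endpoints of the interval are within $h$ of $Z_0\pm z\sigma_1$. Since $g\tp\bar w=1$, \eqref{vectors} gives
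\[
h\le(1+o(1))\frac{\sqrt k}{\gamma}\Big(\min_{j:s_j>0}O_j+\min_{j:s_j<0}O_j\Big).
\]

To bound the minima, let $B=2I-H$ and draw $U\mid(\mu,O)\sim N(B(O-\mu),B)$. Given $(\mu,U)$, the $O_j$ are independent $N(\mu_j+U_j/2,\frac12)$ variables truncated to $(0,\infty)$. Also, $\sum_{j\ge1}(\mu_j+U_j/2)^2=O_P(k)$. With probability arbitrarily close to one, each sign group therefore contains $k/6$ indices whose conditional densities are bounded below on $(0,1)$ by a positive constant. Both minima are thus $O_P(1/k)$, and $h=O_P(1/(\gamma\sqrt k))=o_P(1)$. This proves (ii).

\emph{Part (iii).}
The identity \eqref{excess} holds for any $H$ on the orthant. With \eqref{vectors}, it gives
\[
0\le\sigma^2-\sigma_0^2\le\frac{\kappa\,\bar w_0^2}{O_0^2}+\|H\|\sum_{j\ge1}\bar w_j^2=o_P(1).
\]
So $\sigma\to1$ in probability, and Theorem \ref{thm:cover} gives the limit of the coverage.
\end{proof}

\end{document}
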